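\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\title[Breakdown for 2D quasilinear wave equations]{Breakdown of all compactly supported radial solutions for a family of 2D quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $u_{tt}=c(u)^2\Delta u$ on $\R^2$ for a class of increasing speeds containing $c(u)^2=(1+u)^P$, $P>0$. On $\R^3$, small compactly supported data give global solutions by theorems of Lindblad and Alinhac. We prove that on $\R^2$ every nonzero smooth, compactly supported radial datum, of any size, has a finite lifespan. For odd $P$ there is no global $C^2$ solution even if the equation is allowed to change type. For concave $c$ and data of size $\e$, we show that the solution ends by reaching $u=-1$ near the light cone, at a time asymptotic to an explicit multiple of $\e^{-2}\log^2(1/\e)$.
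\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and known results}
This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}=c(u)^2\Delta u, & t>0,\ x\in\R^2,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R^2.
\end{cases}
\end{equation}
The speed $c$ is a smooth function on $(-1,\infty)$ such that
\begin{gather}
c>0,\qquad c'>0,\qquad c(0)=1,\label{c1}\\
\liminf_{y\to-1}c(y)^{\gamma-1}c'(y)>0\quad\text{for some }\gamma\in(0,1].\label{c2}
\end{gather}
The main examples, with $\gamma=\min\{1,2/P\}$, are
\begin{equation}\label{model}
u_{tt}=(1+u)^P\Delta u,\qquad P>0.
\end{equation}

In three space dimensions, \eqref{model} is a basic example of an equation that violates the null condition but satisfies the weak null condition of Lindblad and Rodnianski \cite{LR}. Global existence for small compactly supported data was proved by Lindblad \cite{L92} in the radial case, and by Alinhac \cite{A03} and Lindblad \cite{L08} in general.

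In two space dimensions, data of size $\e$ give a lifespan at least of order $\e^{-2}$ (see Li and Zhou \cite{LZ} and \cite[Remark 1.3]{DWY}). Blow-up on this time scale was proved by Alinhac \cite{A99} and by Ding, Witt and Yin \cite{DWY} when terms $\partial u\,\partial^2u$ violate the null condition. Li, Witt and Yin \cite{LWY} proved it for radial solutions of $u_{tt}=\operatorname{div}(c(u)^2\nabla u)$. In all these cases the asymptotic equation itself blows up. For \eqref{eq} the asymptotic equation is globally solvable, and the question of small data global existence has remained unanswered. Yu \cite{Yu} recently proved small data global existence for cubic equations such as $u_{tt}=(1+u^2)\Delta u$ on $\R^2$. He lists the quadratic case, to which \eqref{eq} belongs, as apparently open \cite[Section 1.1]{Yu}.

A solution of \eqref{model} can also end because $1+u$ reaches zero. Sugiyama \cite{S17} gave sufficient conditions for this degeneracy in one dimension. Speck \cite{Sp} proved it in three dimensions for $P=1,2$ and data whose spatial derivatives are very small compared with $u_t$. His hypothesis excludes small multiples of a fixed datum.

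We answer the global existence question for \eqref{eq} in the negative. In the radial class we need no condition on the size or the sign of the data. The statement is thus of the type that John \cite{J79} proved for subcritical semilinear equations.

\subsection{Assumptions on initial data}
We always assume that
\begin{equation}\label{data}
u_0,u_1\in C_0^\infty(\R^2)\text{ are radial},\qquad u_0>-1,\qquad (u_0,u_1)\not\equiv(0,0).
\end{equation}
Fix $M\ge1$ such that the data vanish for $|x|\ge M$. The lifespan $T^*$ is the supremum of the times $T$ for which \eqref{eq} has a smooth solution with $u>-1$ on $[0,T]\times\R^2$. By the standard local theory (see \cite[Section 6.4]{H}), this solution is unique and radial, and it vanishes for $|x|\ge t+M$. If $T^*<\infty$, then on $[0,T^*)\times\R^2$ either $u$ leaves every compact subset of $(-1,\infty)$ or $\partial u$ is unbounded.

For small data we take $(u_0,u_1)=\e(\phi,\psi)$, where $\phi,\psi\in C_0^\infty$ are radial and not both zero. Let $w$ solve $w_{tt}=\Delta w$ with data $(\phi,\psi)$, and let
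\[
F(q)=\lim_{r\to\infty}\sqrt r\,w(r-q,r),\qquad \Lambda=\max_{q\in\R}F'(q).
\]
The radiation field $F$ is nonzero and tends to zero at $\pm\infty$ \cite[Section 6.2]{H}. Hence $\Lambda>0$.

\subsection{Main theorems}
The first result holds for data of arbitrary size.

\begin{theorem}\label{main}
Assume \eqref{c1}, \eqref{c2} and \eqref{data}. Then $T^*<\infty$, and $u$ is bounded on $[0,T^*)\times\R^2$. Moreover, either $\inf u=-1$, or $\partial u$ is unbounded but remains bounded outside every neighborhood of $x=0$.
\end{theorem}

For odd $P$, the restriction $u>-1$ in the definition of $T^*$ can be dropped.

\begin{corollary}\label{cor}
Let $P$ be an odd positive integer. Then \eqref{model} has no solution in $C^2([0,\infty)\times\R^2)$ whose data satisfy \eqref{data}.
\end{corollary}

The second theorem identifies the time and the type of breakdown for small data. It covers \eqref{model} for $0<P\le2$.

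\begin{theorem}\label{small}
Let $c$ be concave and satisfy \eqref{c1}. Let $T_\e$ be the lifespan for the data $\e(\phi,\psi)$ above. Then
\begin{equation}\label{life}
\lim_{\e\to0}\frac{\e\sqrt{T_\e}}{\log(1/\e)}=\frac1{c'(0)\Lambda},
\end{equation}
and for all sufficiently small $\e>0$,
\begin{equation}\label{deg}
\inf_{[0,T_\e)\times\R^2}u=-1.
\end{equation}
For each fixed $\vartheta\in(0,1)$, the supremum of $|u|+|\partial u|$ over $\{t<T_\e,\ |x|\le\vartheta T_\e\}$ tends to zero as $\e\to0$.
\end{theorem}

\subsection{Strategy and ideas of the proof}
We use the variables $u_t\pm c(u)u_r$ of Glassey, Hunter and Zheng \cite{GHZ}, with the weight $c^{-1/2}$. In one dimension this weight removes the mixed term from the characteristic equations and leaves a quadratic term with a sign. This is the case $\lambda=0$ of the identities in Sugiyama \cite[Section 2.1]{S22}. As usual in the study of shock formation, we also follow the spacing of the outgoing characteristics.

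The breakdown is caused by expansion of these characteristics. If $u_t-cu_r$ is sufficiently negative on an interval, the characteristics through it separate exponentially in $\sqrt r$. A weighted integral across them satisfies a Riccati inequality, which is incompatible with this growth. A global solution must therefore obey a one-sided derivative bound everywhere. That bound yields a maximum principle that propagates information from the future to the past, and we conclude that the solution is zero.

The formulas and the Riccati inequality are derived in Section 2. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, and Theorem \ref{small} in Section 4. Section 5 discusses the scope of the results.

\medskip\noindent{\bf Notation}

We write $r=|x|$, $\tau=t+M$ and $\partial=(\partial_t,\nabla)$. The functions $c$ and $c'$ are evaluated at $u$ unless an argument is shown. The constant $C>0$ may change from line to line.

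\section{Preliminary}

\subsection{Basic formulation along rays}
Set
\[
D_\pm=c^{-1}\partial_t\pm\partial_r,\qquad v=\int_0^u\sqrt{c(y)}\,dy,\qquad k=\frac{c'}{2c^{3/2}}>0,
\]
\[
R=D_+v=c^{-1/2}(u_t+cu_r),\qquad S=D_-v=c^{-1/2}(u_t-cu_r).
\]
The curves $dr/dt=c$ and $dr/dt=-c$ are called outgoing and incoming rays. The operators $D_+$ and $D_-$ differentiate along them, forward in time, with respect to the length $|dr|$. From $u_{tt}=c^2(u_{rr}+u_r/r)$ we obtain, for $r>0$,
\begin{equation}\label{RS}
D_-R=\frac{R-S}{2r}-kS^2,\qquad D_+S=\frac{R-S}{2r}-kR^2.
\end{equation}
We also have
\begin{equation}\label{Dc}
D_+\log c=2kR,\qquad D_-\log c=2kS,\qquad \partial_r\log c=k(R-S).
\end{equation}
Given $t_0$, let $r=\rho(t,\alpha)$ be the outgoing ray with $\rho(t_0,\alpha)=\alpha$, and let $\mu=\partial_\alpha\rho>0$. Since $\partial_t\mu=c_r\mu$ at fixed $\alpha$,
\begin{equation}\label{mu}
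D_+\log\mu=k(R-S).
\end{equation}
Finally, for a constant $m$, put
\begin{equation}\label{fgdef}
f=m-v,\qquad g=f+2rS.
\end{equation}
Then \eqref{RS} gives
\begin{equation}\label{fg}
D_-f=\frac{f-g}{2r},\qquad D_+g=\frac{g-f}{2r}-2rkR^2.
\end{equation}

\subsection{A comparison principle}
The next lemma is the usual comparison principle for a cooperative first order system. The point is that no boundary condition is needed at $r=0$.

\begin{lemma}\label{comp}
Let $0\le t_0<t'<T^*$, $0<\ell\le\infty$ and
\[
\Omega=\{t_0\le t\le t',\ 0<r\le\tau,\ r+2t\le\ell\}.
\]
If $\ell<\infty$, assume $c<2$ on $\Omega$. Let $X,Y$ be bounded and continuous on $\Omega$, and differentiable along outgoing and incoming rays respectively. Suppose that
\[
D_+X\le\frac{Y-X}{2r},\qquad D_-Y\le\frac{X-Y}{2r},
\]
and that $X,Y\le0$ where $t=t_0$ or $r=\tau$. Then $X,Y\le0$ on $\Omega$.
\end{lemma}

\begin{proof}
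Let $h=\log r-\log(t'+M)-t\le0$. For $\nu>0$ put $\tilde X=X+\nu(h-2)$ and $\tilde Y=Y+\nu h$. Since $D_\pm h=\pm1/r-1/c$, this pair satisfies both inequalities strictly. Both functions tend to $-\infty$ as $r\to0$.

If $\max\{\tilde X,\tilde Y\}$ were positive somewhere, it would attain its maximum at a point with $t>t_0$ and $0<r<\tau$. Both backward rays from that point stay in $\Omega$ for a short time. If the maximum is a value of $\tilde X$, then $0\le D_+\tilde X<(\tilde Y-\tilde X)/(2r)\le0$, which is impossible. The case of $\tilde Y$ is the same. Now let $\nu\to0$.
\end{proof}

The pair $X=v$, $Y=v+2rR$ satisfies
\[
D_+X=\frac{Y-X}{2r},\qquad D_-Y=\frac{X-Y}{2r}-2rkS^2.
\]
Subtracting a constant and applying Lemma \ref{comp}, we get
\begin{equation}\label{upper}
-1<v\le m_0:=\max_{t=0}\max\{v,\ v+2rR\}.
\end{equation}
The lower bound holds because $c<1$ on $(-1,0)$. Since $v\ge u$ for $u\ge0$, the solution $u$ is bounded. By \eqref{c1} and \eqref{c2}, there are $C_0,\kappa>0$ such that
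\begin{equation}\label{kappa}
c\le C_0,\qquad c^{\gamma-1}c'\ge2\kappa,\qquad k\ge\kappa\qquad\text{on }[0,T^*)\times\R^2.
\end{equation}

Away from the origin, the gradient is controlled as in the one-dimensional argument of Sugiyama \cite{S26}.

\begin{lemma}\label{away}
If $T^*<\infty$ and $\inf u>-1$, then $\partial u$ is bounded on $\{t<T^*,\ r\ge r_0\}$ for every $r_0>0$.
\end{lemma}

\begin{proof}
Here $c$ and $k$ have positive upper and lower bounds. Choose $t_0\in[0,T^*)$ with $C_0(T^*-t_0)\le r_0/2$. We work in the region
\[
\{t_0\le t<T^*,\ r\ge r_0/2+C_0(t-t_0)\},
\]
which backward rays leave only through $t=t_0$. By \eqref{RS},
\[
D_-(\sqrt rR)=-\frac{S}{2\sqrt r}-\sqrt r\,kS^2\le C,\qquad
D_+(\sqrt rS)=\frac{R}{2\sqrt r}-\sqrt r\,kR^2\le C.
\]
So $R$ and $S$ are bounded above. For $p=\sqrt cR$ and $q=\sqrt cS$ we have
\[
D_-p=(p-q)\Big(kS+\frac1{2r}\Big),\qquad D_+q=(q-p)\Big(kR-\frac1{2r}\Big).
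\]
Let $C_1>0$ be an upper bound for $p$, $q$, $kS+1/(2r)$ and $kR-1/(2r)$. Put $N(t)=N_0e^{3C_0C_1(t-t_0)}$, where $N_0>C_1$ and $p,q>-N_0$ at $t=t_0$.

Suppose that $\min\{p,q\}$ reaches $-N$ for the first time, say with $p=-N\le q$. Along the incoming ray, $dp/dt\ge-C_0C_1(C_1+N)>-N'$ at that point. This is impossible at a first contact. The case $q=-N$ is symmetric. Hence $p,q>-N$.
\end{proof}

\subsection{Key inequality}

\begin{lemma}\label{key}
Let $0\le t_0<T^*$ and $0<\alpha_1<\alpha_2$. Suppose that, on the outgoing rays $\rho(t,\alpha)$ with $\alpha_1\le\alpha\le\alpha_2$ and $t_0\le t<T^*$, a smooth function $Z$ satisfies
\begin{equation}\label{Z}
D_+Z\ge(1-\gamma)\sqrt r\,kR^2,\qquad -\sqrt r\,S\ge Z.
\end{equation}
Suppose also that $Z\ge\delta>0$ at $t=t_0$. Define
\[
H=c^{1/2-\gamma}\mu Z,\qquad Q(t,\alpha)=\int_{\alpha_1}^\alpha H(t,\alpha')\,d\alpha'.
\]
Then $Z\ge\delta$ on these rays,
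\begin{equation}\label{ric}
D_+\log H\ge\frac{\gamma kZ}{\sqrt r},\qquad \partial_tQ\ge\frac{\gamma\kappa\,Q^2}{\rho(t,\alpha)^{3/2}},
\end{equation}
and $T^*<\infty$.
\end{lemma}

\begin{proof}
The function $Z$ is nondecreasing along the rays. Put $\zeta=Z/\sqrt r>0$. By \eqref{Dc}, \eqref{mu} and \eqref{Z},
\begin{align*}
D_+\log H&=\frac{D_+Z}{Z}+2(1-\gamma)kR-kS\\
&\ge k\Big((1-\gamma)\frac{R^2}{\zeta}+2(1-\gamma)R+\zeta\Big)
=k\Big((1-\gamma)\frac{(R+\zeta)^2}{\zeta}+\gamma\zeta\Big).
\end{align*}
This proves the first inequality in \eqref{ric}. Since $ckZ=\frac12c^{\gamma-1}c'H/\mu$, it gives $\partial_tH\ge\gamma\kappa H^2/(\sqrt\rho\,\mu)$ at fixed $\alpha$. The second inequality now follows from
\[
Q^2\le\int_{\alpha_1}^\alpha\frac{H^2}{\sqrt\rho\,\mu}\,d\alpha'\int_{\alpha_1}^\alpha\sqrt\rho\,\mu\,d\alpha'
\le\rho(t,\alpha)^{3/2}\int_{\alpha_1}^\alpha\frac{H^2}{\sqrt\rho\,\mu}\,d\alpha'.
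\]

Integrating the first inequality along a ray, we find
\[
\partial_\alpha Q=H\ge H(t_0,\alpha)\exp\big(2\gamma\kappa\delta(\sqrt\rho-\sqrt\alpha)\big)\ge C^{-1}\rho^3.
\]
Therefore $(\partial_tQ)^2\partial_\alpha Q\ge C^{-1}Q^4$. The radius has dropped out, so we need not know whether the rays escape to infinity.

Let $\alpha(t)=\alpha_2-(\alpha_2-\alpha_1)/(2+t)$ and $y(t)=Q(t,\alpha(t))>0$. Then
\[
y'=\partial_tQ+\alpha'(t)\,\partial_\alpha Q\ge\big((\partial_tQ)^2\alpha'(t)\,\partial_\alpha Q\big)^{1/3}\ge C^{-1}(2+t)^{-2/3}y^{4/3}.
\]
Hence $\int_{t_0}^{T^*}(2+t)^{-2/3}dt\le3Cy(t_0)^{-1/3}$, and $T^*<\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Once $T^*<\infty$ is known, the other assertions follow from \eqref{upper}, the continuation criterion and Lemma \ref{away}. So suppose that $T^*=\infty$. We use \eqref{fgdef} with
\[
m=\sup_{[0,\infty)\times\R^2}v\in[0,m_0].
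\]
Thus $0\le f\le m+1$ and $\inf f=0$.

\subsection{A one-sided bound for global solutions}
Choose $\sigma>0$ with $\sigma(m+1)\big(1+\sigma/(\gamma\kappa)\big)\le1$. Then
\begin{equation}\label{sigma}
f-\sigma f^2\ge\frac{\sigma^2f^2}{\gamma k}\ge0.
\end{equation}
We claim that
\begin{equation}\label{one}
g\ge\sigma f^2\qquad\text{for all }t\ge0,\ r>0.
\end{equation}
Let $W=\sigma f^2-g$. By \eqref{fg} and $D_+f=-R$,
\[
D_+W=\frac W{2r}+\frac{f-\sigma f^2}{2r}-2\sigma fR+2rkR^2.
\]
We have $2\sigma f|R|\le2\gamma rkR^2+\sigma^2f^2/(2\gamma rk)$. Hence \eqref{sigma} gives
\[
D_+W\ge\frac W{2r}+2(1-\gamma)rkR^2,\qquad -2rS=f-g\ge W.
\]
So $Z=W/(2\sqrt r)$ satisfies \eqref{Z} everywhere. If $W$ were positive at one point, Lemma \ref{key} on a short interval around that point would give $T^*<\infty$. This proves \eqref{one}.

\subsection{Vanishing of global solutions via the maximum principle}
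We first show that $m=0$. Suppose that $m>0$, and let $b<1$ be the value of $1/c$ at $v=m/2$. On $K=\{t\ge0,\ 0<r\le\tau\}$ define
\[
\Phi_1=2\log\tau-\log r,\qquad \Phi_2=\Phi_1-2-\frac{4r}{\tau-br}.
\]
Both functions are bounded below, and they tend to $+\infty$ uniformly as $t\to\infty$ or $r\to0$. Wherever $1/c\le b$, we have
\begin{align}
D_-\Phi_1+\frac{\Phi_2-\Phi_1}{2r}&=\frac2{c\tau}-\frac2{\tau-br}<0,\label{P1}\\
D_+\Phi_2+\frac{\Phi_1-\Phi_2}{2r}&=\frac2{c\tau}+\frac2{\tau-br}-\frac{4(\tau-r/c)}{(\tau-br)^2}
\le\frac2{c\tau}-\frac2{\tau-br}<0.\label{P2}
\end{align}

Since $f,g\ge0$, the function $\min\{f+\nu\Phi_1,\ g+\nu\Phi_2\}$ attains a minimum $\lambda_\nu$ on $K$ for each $\nu>0$. As $\inf_Kf=0$, we have $\limsup_{\nu\to0}\lambda_\nu\le0$. At a minimum point, \eqref{sigma} and \eqref{one} give
\[
\sigma f^2\le\min\{f,g\}\le\lambda_\nu+C\nu.
\]
For small $\nu$ it follows that $v>m/2$ at that point. In particular $1/c\le b$ and $r<\tau$ there, and both forward rays from the point stay in $K$ for a short time.

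If the minimum is a value of $f+\nu\Phi_1$, then $f-g\le\nu(\Phi_2-\Phi_1)$. By \eqref{fg} and \eqref{P1},
\[
0\le D_-(f+\nu\Phi_1)\le\nu\Big(\frac{\Phi_2-\Phi_1}{2r}+D_-\Phi_1\Big)<0.
\]
If it is a value of $g+\nu\Phi_2$, then $g-f\le\nu(\Phi_1-\Phi_2)$. By \eqref{fg} and \eqref{P2},
\[
0\le D_+(g+\nu\Phi_2)\le\nu\Big(\frac{\Phi_1-\Phi_2}{2r}+D_+\Phi_2\Big)<0.
\]
Both cases are impossible, so $m=0$.

Now $f=-v\ge0$, and \eqref{fg} and \eqref{one} give
\[
D_-(\sqrt rf)=-\frac g{2\sqrt r}\le0.
\]
Consider the incoming ray from $(0,\alpha)$ with $\alpha\ge M$. Since $f=0$ at its initial point, $f=0$ along it as long as $r>0$. Then $c=1$ on the ray, so it is the segment $r=\alpha-t$. Consequently $u=0$ for $r+t\ge M$, and in particular for all $t\ge M$.

The function $u$ solves a linear wave equation with the smooth positive coefficient $c(u)^2$. Backward uniqueness for that equation gives $u\equiv0$, contrary to \eqref{data}. This proves Theorem \ref{main}. \qed

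\subsection{Proof of Corollary \ref{cor}}
Let $u$ be a global $C^2$ solution. John's uniqueness theorem \cite{J81} states that a $C^2$ solution of $\Box u=G(u,\partial u,\partial^2u)$, with $G$ smooth and $G(0,0,\cdot)=0$, vanishes in the cone of determinacy of any ball on which its data vanish. Applying it with a dummy third variable, we get $u=0$ for $|x|\ge t+M$. Since $P$ is odd, $z=-1-u$ satisfies
\begin{equation}\label{z}
z_{tt}+z^P\Delta z=0.
\end{equation}
Moreover $z<0$ at $t=0$ and for $|x|\ge t+M$. We show that $z<0$ everywhere.

We begin with a bound of Keller--Osserman type. Let $T\ge M$ and $\varphi=2-|x|^2/(3T)^2$. Let $A$ be the maximum of $(2T-t)^2z/(T^2\varphi)$ over $[0,2T]\times\{|x|\le3T\}$. If $A\ge4$, it is attained at an interior point. There $\Psi=AT^2\varphi/(2T-t)^2$ touches $z$ from above, and $\Psi\ge1$. So \eqref{z} gives
\[
0\le(2T-t)^2(\Psi_{tt}+\Psi^P\Delta\Psi)=6\Psi-\tfrac49A\Psi^P.
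\]
Thus $A\le27/2$ in every case, and $z(T,\cdot)\le27$.

For $\nu>0$, consider $z-27t/T-\nu t(T-t)$ on $[0,T]\times\R^2$. A positive maximum would be attained at an interior point with $z>0$, $z_{tt}\le-2\nu$ and $\Delta z\le0$. This contradicts \eqref{z}. Letting $\nu\to0$ and then $T\to\infty$, we obtain $z\le0$.

If $z(t_0,x_0)=0$, then $t_0>0$ and $z_t(t_0,x_0)=0$. Regard \eqref{z} at $x=x_0$ as the linear ODE $z_{tt}=-(z^{P-1}\Delta z)z$ with a continuous coefficient. Uniqueness gives $z(0,x_0)=0$, which is false.

Hence $u>-1$ everywhere. By uniqueness and the continuation criterion, $T^*=\infty$. This contradicts Theorem \ref{main}. \qed

\section{Lifespan and degeneracy of small solutions}
In this section $c$ is concave, so \eqref{c2} holds with $\gamma=1$. Put
\[
a=c'(0),\qquad L=\log(1/\e),\qquad T_0=\Big(\frac L{a\Lambda\e}\Big)^2.
\]
Constants are independent of $\e$, and $o(\cdot)$ refers to $\e\to0$. Since $m_0\le C\e$, the bounds \eqref{kappa} are uniform in $\e$.

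We use the following standard properties of the free wave $w$ for $t\ge1$ and $j\ge0$ (see \cite[Section 6.2]{H}):
\begin{gather}
|\partial^jw|\le C_j\tau^{-1/2}(1+|r-t|)^{-1/2-j},\qquad|(\partial_t+\partial_r)^jw|\le C_j\tau^{-1/2-j},\label{w1}\\
\sup_r\big(|\sqrt r\,w_r-F'(r-t)|+|\sqrt r\,w_t+F'(r-t)|\big)\to0\quad(t\to\infty).\label{w2}
\end{gather}
For $t\le\e^{-1/5}$ and small $\e$, the usual energy estimate gives $\|\partial u\|_{H^4}\le C\e$. Hence $|u|\le C\e\tau$ and $\|(c^2-1)\Delta u\|_{H^3}\le C\e^2\tau$. Thus $T_\e>\e^{-1/5}$, and the energy estimate for $u-\e w$ yields
\begin{equation}\label{approx}
\sum_{j\le2}|\partial^j(u-\e w)|\le C\e^2\tau^3\qquad(t\le\e^{-1/5}).
\end{equation}

\subsection{Upper bound for the lifespan}
Use \eqref{fgdef} with $m=m_0$, so that $f\ge0$, and let
\[
Z=-\frac g{2\sqrt r}=-\sqrt r\,S-\frac f{2\sqrt r}.
\]
By \eqref{fg}, $Z$ satisfies \eqref{Z} with $\gamma=1$.

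Fix a small $\nu>0$. At a fixed time $t_0$, \eqref{approx} gives
\[
Z/\e\ge\sqrt r(w_r-w_t)-C/\sqrt r-o(1)
\]
locally uniformly in $r>0$, with $C$ independent of $t_0$. By \eqref{w2}, we can fix $t_0$ and $[\alpha_1,\alpha_2]\subset(0,t_0+M)$ such that $Z\ge\delta:=(2\Lambda-\nu)\e$ there for all small $\e$.

The quantity $ck=c'/(2\sqrt c)$ is nonincreasing in $u$, and $u\le C\e$. So $ck\ge a/2-o(1)$ everywhere. Since $\rho\le\tau$, \eqref{ric} gives $\partial_t\log H\ge(a/2-o(1))\delta\tau^{-1/2}$. For $Q(t)=Q(t,\alpha_2)$ we obtain
\[
Q(t)\ge C^{-1}\e\exp\big((a-o(1))\delta\sqrt t\big),\qquad Q'\ge\kappa\tau^{-3/2}Q^2.
\]
By Theorem \ref{main}, $T_\e$ is finite. Integrating the second inequality over $[(1-\nu)T_\e,T_\e)$ gives $Q((1-\nu)T_\e)\le C\sqrt{T_\e}$. Hence $y=\e\sqrt{T_\e}$ satisfies
\[
(a-o(1))(2\Lambda-\nu)\sqrt{1-\nu}\;y\le2L+\log y+C.
\]
Letting $\e\to0$ and then $\nu\to0$, we get
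\begin{equation}\label{limsup}
\limsup_{\e\to0}T_\e/T_0\le1.
\end{equation}

\subsection{Estimates via the bootstrap argument}

\begin{proposition}\label{boot}
For each $\theta\in(0,1)$, the supremum of $|u|+|\partial u|$ over $\{t<T_\e,\ r+2t\le3\theta T_0\}$ tends to zero as $\e\to0$.
\end{proposition}

\begin{proof}
To control $\partial u$ up to the origin, we use
\[
V=\frac{R+S}2,\qquad U=D_+(rR).
\]
By \eqref{RS},
\begin{gather}
D_-(rR)=-V-rkS^2,\qquad D_+(rS)=V-rkR^2,\label{rR}\\
D_+V=\frac{U-V}{2r}-\frac k2R^2.\label{V}
\end{gather}
By \eqref{Dc}, $[D_-,D_+]=k(R-S)(D_++D_-)$. Applying this to $rR$, we obtain
\begin{equation}\label{U}
D_-U=\frac{V-U}{2r}+G_0,
\end{equation}
where
\[
G_0=\tfrac k2R^2-kRS-r(D_+k)S^2+2rk^2R^2S+k(R-S)(U-V-rkS^2).
\]
With $N=|R|+|S|+|U|$, we have $|G_0|\le C(N^2+rN^3)$ as long as $u$ is small.

\smallskip\noindent\emph{Step 1: the bootstrap assumptions.}
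Fix $0<\eta<\min\{1/10,\ 1-\sqrt\theta\}$ and put $t_1=\e^{-2\eta}$. For $t\le t_1$ the assertion follows from \eqref{approx}. At $t=t_1$, \eqref{w1}--\eqref{approx} give
\begin{equation}\label{init}
\begin{gathered}
|u|\le C\e,\qquad|R|+|U|\le C\e\tau^{-3/2}+C\e^2\tau^4\le C\e^{1+\eta}\tau^{-1/2},\\
|V|\le C\e\tau^{-1/2},\qquad\sqrt r\,V\ge-(\Lambda+o(1))\e,\\
|V|\le C\e^{1+\eta}\tau^{-1/2}\quad\text{if }r\le t_1-\e^{-\eta}.
\end{gathered}
\end{equation}

Let the layer $\mathcal L$ be the union of the outgoing rays starting at time $t_1$ from $[t_1-2\e^{-\eta},t_1+M]$. Take a smooth $\chi(r)\in[0,1]$ that vanishes for $r\le t_1-2\e^{-\eta}$ and equals $1$ for $r\ge t_1-\e^{-\eta}$. Define $V^0$ in $\mathcal L$ by
\[
D_+(\sqrt r\,V^0)=0,\qquad V^0=\chi V\ \text{ at }t=t_1,
\]
and set $V^0=0$ elsewhere. Then $|V^0|\le C\e r^{-1/2}$ and $\sqrt r\,V^0\ge-(\Lambda+o(1))\e$. Put
\[
X=V-V^0,\qquad\beta=\e^{1+\eta/2},\qquad A=L^3\e^{1+\eta}=o(\beta).
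\]

For $t'<T_\e$, assume that
\begin{equation}\label{BA}
|u|\le\e^{\eta/4},\qquad|R|\le L\beta\tau^{-1/2},\qquad|X|+|U|\le\beta\tau^{-1/2}
\end{equation}
on $\Omega=\{t_1\le t\le t',\ 0<r\le\tau,\ r+2t\le3\theta T_0\}$. These bounds hold strictly at $t=t_1$, and the functions involved are continuous up to $r=0$. It therefore suffices to improve each bound by a factor $1/2$ for small $\e$, independently of $t'$.

In $\Omega$ we have $\e\sqrt\tau\le CL$, $r\le\theta T_0+M$ and $c=1+O(\e^{\eta/4})$. Backward rays stay in $\Omega$ until they reach $t=t_1$, $r=0$ or $r=\tau$. In $\Omega\cap\mathcal L$ we have
\[
\tau-r\le2\e^{-\eta}+M+C\e^{\eta/4}t\le\tau/2.
\]
Hence
\begin{equation}\label{N}
N\le CL\beta\tau^{-1/2}\ \text{ in }\Omega\setminus\mathcal L,\qquad N\le C\e\tau^{-1/2}\ \text{ in }\Omega\cap\mathcal L.
\end{equation}

\smallskip\noindent\emph{Step 2: the layer is thin.}
Label the rays of $\mathcal L$ by their radius $\alpha$ at time $t_1$. By \eqref{Dc}, \eqref{mu} and \eqref{BA},
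\[
D_+\log(\mu/\sqrt c)=-kS=k(R-2X-2V^0)\le(a\Lambda+o(1))\e r^{-1/2}.
\]
Therefore
\[
\mu\le C\exp\big((2a\Lambda+o(1))\e\sqrt r\big)\le C\e^{-2\sqrt\theta-o(1)}\le\e^{-2+2\eta}.
\]
When $\tau\le\e^{-2}$, the first of these bounds gives $\mu\le C$. Since $\tau\ge\e^{-2\eta}$, we get $\mu\le C\e^{2\eta}\tau$ throughout $\Omega\cap\mathcal L$.

Let $\Gamma$ be the backward incoming ray from a point $(t,r)\in\Omega$, followed until it reaches $t=t_1$ or the outer cone. Its speed is at least $1/2$, so each point $(\tilde t,\tilde r)\in\Gamma$ satisfies $t-\tilde t\le2\tilde r\le2(\tilde t+M)$. Thus $\tau/3\le\tilde t+M\le\tau$ on $\Gamma$. On $\Gamma\cap\mathcal L$, differentiating $r=\rho(t,\alpha)$ gives $dr=\mu\,d\alpha/2$. Consequently
\begin{equation}\label{len}
\int_\Gamma|dr|\le\tau,\qquad\int_{\Gamma\cap\mathcal L}|dr|\le C\e^\eta\tau.
\end{equation}

\smallskip\noindent\emph{Step 3: estimates for $u$ and $R$.}
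Integrate $D_-v=S$ and the first equation of \eqref{rR} along $\Gamma$. By \eqref{init}--\eqref{len},
\begin{align*}
|v|&\le C\e+C(L\beta+\e^{1+\eta})\sqrt\tau\le CL^2\e^{\eta/2},\\
r|R|&\le C(\beta+\e^{1+\eta})\sqrt\tau+C(L^2\beta^2+\e^{2+\eta})\tau\le C\beta\sqrt\tau.
\end{align*}
This improves the bound on $u$, and the bound on $R$ where $r\ge\tau/4$.

If $r\le\tau/4$, integrate the second equation of \eqref{rR} along the backward outgoing ray. This ray avoids $\mathcal L$, has $|dr|$-length at most $r$, and lasts for a time at most $\tau/2$. It ends on $r=0$ or on $t=t_1$. We obtain
\[
r|S|\le Cr(\beta\tau^{-1/2}+L^2\beta^2)\le Cr\beta\tau^{-1/2}.
\]
Thus $|R|\le2|V|+|S|\le C\beta\tau^{-1/2}$ in this region as well.

\smallskip\noindent\emph{Step 4: estimates for $X$ and $U$.}
Put $G=G_0+V^0/(2r)$. Then \eqref{V} and \eqref{U} become
\[
D_+X=\frac{U-X}{2r}-\frac k2R^2,\qquad D_-U=\frac{X-U}{2r}+G.
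\]
By \eqref{BA}, \eqref{N} and $\e\sqrt\tau\le CL$, we have $R^2\le CA\tau^{-3/2}$ in $\Omega$, and
\[
|G|\le CA\tau^{-3/2}\ \text{ in }\Omega\setminus\mathcal L,\qquad|G|\le CL^2\e\tau^{-3/2}\ \text{ in }\Omega\cap\mathcal L.
\]
Let $E(t,r)=\int_\Gamma G\,|dr|$. Then $D_-E=G$, and $|E|\le CA\tau^{-1/2}$ by \eqref{len}. Take a smooth function $\omega$ with $\omega=0$ on $[0,1/4]$ and $\omega=1$ on $[1/2,1]$, and put $Y=U-\omega(r/\tau)E$. Since $\omega(r/\tau)=1$ in $\Omega\cap\mathcal L$, the large part of $G$ cancels, and
\begin{equation}\label{XY}
\Big|D_+X-\frac{Y-X}{2r}\Big|+\Big|D_-Y-\frac{X-Y}{2r}\Big|\le CA\tau^{-3/2}.
\end{equation}
Also $X=Y=0$ on $r=\tau$, and $|X|+|Y|\le CA\tau^{-1/2}$ at $t=t_1$.

Let $s=1/2-\eta/8$ and
\[
B_1=(\tau+r)^{-s},\qquad B_2=\Big(1-\frac{(2s+1)r}{\tau+r}\Big)B_1.
\]
Then $(\frac12-s)B_1\le B_2\le B_1$ in $\Omega$. A direct computation gives
\begin{align*}
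D_+B_1-\frac{B_2-B_1}{2r}&=\big(\tfrac12-s+O(|c-1|)\big)(\tau+r)^{-s-1},\\
D_-B_2-\frac{B_1-B_2}{2r}&=\big(\tfrac12+s+O(|c-1|)\big)(\tau+r)^{-s-1}.
\end{align*}
For small $\e$, both right-hand sides are at least $C^{-1}\tau^{-3/2}$. By \eqref{XY}, Lemma \ref{comp} applies to $(\pm X-C'AB_1,\ \pm Y-C'AB_2)$ if $C'$ is large. Hence
\[
|X|+|U|\le CA\tau^{-s}\le CL^4\e^{1+3\eta/4}\tau^{-1/2}=o(\beta)\tau^{-1/2}.
\]
This closes the bootstrap. The bounds \eqref{BA} and \eqref{N} prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{small}}
Let $\theta\in(0,1)$. If $T_\e\le\theta T_0-M$, then $r+2t\le3\theta T_0$ on the whole support of $u$. For small $\e$, Proposition \ref{boot} then contradicts the continuation criterion. Hence $\liminf T_\e/T_0\ge1$. Together with \eqref{limsup}, this proves \eqref{life}.

Given $\vartheta\in(0,1)$, choose $\theta\in((2+\vartheta)/3,1)$. For small $\e$, the set $\{t<T_\e,\ r\le\vartheta T_\e\}$ lies in the region of Proposition \ref{boot}. This proves the last assertion of the theorem. In particular, $\partial u$ stays bounded near the origin. The second alternative of Theorem \ref{main} is therefore excluded, and \eqref{deg} follows. \qed

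\section{Concluding remarks}

\subsection{Speeds without zeros}
Suppose that \eqref{c1} holds on all of $\R$, as it does for $c(u)=e^u$. Then every nonzero global smooth radial solution with compactly supported data is unbounded below. Indeed, if $u>-b$ for some $b>0$, then $u/b$ solves \eqref{eq} with the speed $y\mapsto c(by)$. This speed satisfies \eqref{c1} and \eqref{c2}, which contradicts Theorem \ref{main}.

\subsection{Questions left open}
Radial symmetry is used throughout. It suffices to disprove small data global existence, but we do not know whether Theorem \ref{main} holds for all nonradial data. For large data, we have not excluded gradient blow-up at the origin before $u$ reaches $-1$. For even $P$, equation \eqref{model} remains weakly hyperbolic across $u=-1$, and we make no claim about continuation past the degeneracy.

\end{document}
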